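\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Ebar}{\overline{E}}
\newcommand{\tU}{\widetilde{U}}

\begin{document}

\title[DNLS without Steepest Descent]{Long-Time Behavior of Soliton-Free Solutions to the Derivative Nonlinear Schr\"odinger Equation without Steepest Descent}
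\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large-time asymptotic formulas of Liu, Perry and Sulem for the derivative nonlinear Schr\"odinger equation with soliton-free data in $H^{2,2}(\bbR)$, with the same remainder $\calO(|t|^{-3/4})$. The Fresnel transform turns the solution of a scalar Riemann-Hilbert problem into $L^2$ approximations of a Jost solution and of its spectral derivative. Comparing the two gives the result. No contour deformation, $\dbar$-problem or matrix model problem is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the behavior, as $t\to\pm\infty$, of solutions of the derivative nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{DNLS1}
iu_t+u_{xx}=i(|u|^2u)_x,\qquad x\in\bbR .
\end{equation}
The reflection $x\mapsto -x$ takes care of the opposite sign of the nonlinearity. The change of gauge
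\begin{equation}\label{gauge}
q(x,t)=u(x,t)\exp\Big(-i\int_{-\infty}^x|u(y,t)|^2\,dy\Big)
\end{equation}
converts \eqref{DNLS1} into the Gerdjikov-Ivanov equation
\begin{equation}\label{DNLS2}
iq_t+q_{xx}+iq^2\bar q_x+\tfrac12|q|^4q=0 .
\end{equation}
Liu, Perry and Sulem \cite{LPS18} found the asymptotics of $q$ and $u$ for soliton-free data in
\[
H^{2,2}(\bbR)=\{h:\ (1+x^2)h\in L^2(\bbR),\ h''\in L^2(\bbR)\}.
\]
Our purpose is to prove their theorems by a simpler method.

We first review earlier work. Small solutions can be treated by PDE methods; see Hayashi, Naumkin and Uchida \cite{HNU99} and Byars \cite{Byars25}. Formulas in terms of the initial data come from inverse scattering, which Kaup and Newell \cite{KN78} introduced for DNLS. For the cubic NLS equation such formulas are due to Zakharov and Manakov \cite{ZM76}. Its \cite{Its81} connected them with a model Riemann-Hilbert problem (RHP) solved by parabolic cylinder functions, and the steepest descent method of Deift and Zhou \cite{DZ93,DZ03} justified the reduction to that model. Kitaev and Vartanian \cite{KV97} applied the method to DNLS with Schwartz data.

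The simplest earlier route to the remainder $\calO(|t|^{-3/4})$ known to us is the $\dbar$ method of Dieng and McLaughlin, in the form given by Dieng, McLaughlin and Miller \cite{DMM19}. The $\dbar$ method is the one used for DNLS in \cite{LPS18} and, with solitons, in \cite{JLPS18}. One conjugates by a scalar function $\delta$, extends triangular factors of the jump matrix into four sectors, solves and bounds the parabolic cylinder model, and controls what is left by a $\dbar$ equation. Of these ingredients we keep only $\delta$.

To state the results, consider the spectral problem
\begin{equation}\label{L}
\frac{d\Psi}{dx}=-i\Big(z+\frac{|q|^2}{2}\Big)\sigma_3\Psi+\begin{pmatrix}0&q\\ z\bar q&0\end{pmatrix}\Psi,
\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
For real $z$, let $\Psi^\pm$ be the Jost solutions, for which $\Psi^\pm e^{ixz\sigma_3}$ tends to the identity as $x\to\pm\infty$, and write $\Psi^+=\Psi^-T(z)$. The entry $T_{11}$ continues analytically to $\bbC^-$. The potential is \emph{soliton-free} if $T_{11}$ has no zero in $\bbC^-\cup\bbR$, and its \emph{reflection coefficient} is then $\rho=T_{12}/T_{11}$.

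\begin{problem}\label{prob:RH}
Given $\rho$ and $x,t\in\bbR$, put $r(z)=\rho(z)e^{-2ixz-4itz^2}$. Find a row vector $\bfN=(N_1,N_2)$, analytic on $\bbC\setminus\bbR$, such that:
\begin{enumerate}
\item $\bfN-(1,0)$ lies in the $L^2$ Hardy space of each half-plane;
\item the boundary values from above and below satisfy
\[
\bfN_+=\bfN_-\begin{pmatrix}1-z|r|^2&r\\-z\bar r&1\end{pmatrix}.
\]
\end{enumerate}
\end{problem}

We start, as does \cite{LPS18}, from the solution of the Cauchy problem by inverse scattering in \cite{LPS16} (see Section 1 there for a summary, and also \cite{JLPS17}). It contains no estimate for large times.

\begin{theorem}[\cite{LPS16,JLPS17}]\label{thm:IST}
Let $q_0\in H^{2,2}(\bbR)$ be soliton-free, with reflection coefficient $\rho$. Then $\rho\in H^{2,2}(\bbR)$,
\[
c:=\inf_{z\in\bbR}\big(1-z|\rho(z)|^2\big)>0,
\]
and \eqref{DNLS2} has a global solution $q\in C(\bbR,H^{2,2}(\bbR))$ with data $q_0$. For all $x$ and $t$, Problem \ref{prob:RH} is solved by the first row $\bfN$ of the right-normalized Beals-Coifman solution for $q(\cdot,t)$. The vector $\nu=(N_{1,-},N_{2,+})$ is the first row of $\Psi^+e^{ixz\sigma_3}$ for this potential, and
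\begin{equation}\label{q.recon}
q(x,t)=\lim_{z\to i\infty}2izN_2(z;x,t).
\end{equation}
\end{theorem}

Throughout we write
\[
\xi=-\frac{x}{4t},\qquad \kappa(z)=-\frac1{2\pi}\log\big(1-z|\rho(z)|^2\big),\qquad
J_+=(-\infty,\xi),\quad J_-=(\xi,\infty).
\]
The two theorems to be proved are the following.

\begin{theorem}\label{thm:main1}
Let $q_0\in H^{2,2}(\bbR)$ be soliton-free. For all $x\in\bbR$ and $\pm t\ge1$,
\begin{equation}\label{q.asy}
q(x,t)=\frac{\alpha_\pm(\xi)}{\sqrt{|t|}}\,e^{\mp i\kappa(\xi)\log(8|t|)+ix^2/(4t)}+\calO\big(|t|^{-3/4}\big),
\end{equation}
where
\begin{equation}\label{alpha}
\alpha_\pm(\xi)=\frac{e^{\pm3\pi i/4}}{2\sqrt\pi}\,e^{\pi\kappa(\xi)/2}\,\Gamma\big(1\pm i\kappa(\xi)\big)\,\rho(\xi)
\exp\Big(-2i\int_{J_\pm}\log|s-\xi|\,d\kappa(s)\Big).
\end{equation}
The implied constant depends only on $\|\rho\|_{H^{2,2}}$ and $c$.
\end{theorem}

\begin{theorem}\label{thm:main2}
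Let $u_0\in H^{2,2}(\bbR)$ have a soliton-free gauge transform $q_0$, with reflection coefficient $\rho$. Then the solution $u$ of \eqref{DNLS1} satisfies \eqref{q.asy} with $\alpha_\pm(\xi)$ replaced by
\[
\alpha_\pm(\xi)\exp\Big(-\frac i\pi\int_{J_\mp}\frac{\log(1-s|\rho(s)|^2)}{s}\,ds\Big).
\]
The implied constant again depends only on $\|\rho\|_{H^{2,2}}$ and $c$.
\end{theorem}

\begin{remark}
In \cite{LPS18} the amplitude is described by its modulus and argument. The identities $|\Gamma(1+i\kappa)|^2=\pi\kappa/\sinh\pi\kappa$ and $1-e^{-2\pi\kappa(\xi)}=\xi|\rho(\xi)|^2$ give
\[
|\alpha_\pm(\xi)|^2=\frac{\kappa(\xi)}{2\xi}.
\]
When $\rho(\xi)\neq0$, the number $\kappa(\xi)$ has the sign of $\xi$. Since $\Gamma(1+i\kappa)=i\kappa\Gamma(i\kappa)$, we get for $\xi<0$
\[
\arg\alpha_\pm(\xi)=\pm\Big(\frac\pi4+\arg\Gamma(i\kappa(\xi))\Big)+\arg\rho(\xi)
+\frac1\pi\int_{J_\pm}\log|s-\xi|\,d\log\big(1-s|\rho(s)|^2\big),
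\]
and for $\xi>0$ the same expression shifted by $\pi$. These are the amplitudes $\alpha_1$ and $\alpha_2$ of \cite{LPS18}.
\end{remark}

\begin{remark}
Theorem \ref{thm:main2} is slightly stronger than its counterpart in \cite{LPS18}, where $\xi\neq0$ and the remainder depends on $\xi$.
\end{remark}

Several ideas in the proof are borrowed. The integral equation is that of Beals and Coifman \cite{BC84}. The function $\delta$ and its behavior near $\xi$ are standard \cite{DZ93,DZ03,DMM19}. Our resolvent bound is a quantitative form of the argument behind Zhou's vanishing lemma \cite{Zhou89}; positivity was also used for DNLS by Pelinovsky and Shimabukuro \cite{PS18}. Differentiation in the spectral variable is the device by which Its \cite{Its81} arrives at the parabolic cylinder equation. The factorization \eqref{U.factor} of the free propagator and the comparison at spatial scale $\sqrt t$ are familiar from PDE proofs of modified scattering \cite{HN98,IT15}.

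The closest work in spirit analyzes oscillatory problems on the real line. Varzugin \cite{V96} and Do \cite{Do11} localize by real-variable arguments and then pass to the matrix model problem. Budylin and Buslaev treat NLS through the Gel'fand-Levitan-Marchenko equation \cite{BB00}, and through stationary phase and Krein's theory \cite{BB14}. We have not had access to the full text of these last two papers, and they may share ingredients with ours. What we have not seen elsewhere is the pair of approximations in Proposition \ref{prop:approx} and their use to determine $q$.

Section \ref{sec:summary} fixes notation and outlines the argument. Sections \ref{sec:BC} to \ref{sec:large-time} prove Theorem \ref{thm:main1} for all signs of $x$ and $t$ at once, and Section \ref{sec:gauge} proves Theorem \ref{thm:main2}. Appendix \ref{app:delta} verifies the properties of $\delta$.

\section{Summary of the Proof}\label{sec:summary}

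Let $\calF h(y)=\hat h(y)=(2\pi)^{-1/2}\int e^{-iys}h(s)\,ds$, and let $\chi$ be the indicator function of $(-\infty,0)$. We identify a function with the operator of multiplication by it. The operators $P_-=\calF^{-1}\chi\calF$ and $P_+=1-P_-$ are the orthogonal projections of $L^2(\bbR)$ onto the Hardy spaces $\calH_-$ and $\calH_+$ of $\bbC^-$ and $\bbC^+$.

Constants implied by $\lesssim$ and $\calO$ depend only on $\|\rho\|_{H^{2,2}}$ and $c\in(0,1]$. The symbol $\calO_2(\eps)$ stands for a function with $L^2(\bbR)$ norm $\lesssim\eps$. Since $\|z\rho'\|_2^2=\|\rho\|_2^2-\Real\int z^2\bar\rho\rho''$, we have
\begin{equation}\label{rho.bds}
\|\rho\|_{H^1}+\|z\rho\|_{H^1}+\|\kappa\|_{H^1}+\|(1+|z|)\kappa'\|_1\lesssim1,
\qquad |\kappa(z)|\lesssim|z||\rho(z)|^2 .
\end{equation}
The small parameter is
\[
\eps=(8|t|)^{-1/4}.
\]

\medskip
\textbf{Step 1}: After rescaling about $\xi$, Problem \ref{prob:RH} becomes an equation $\mu=(1,0)+\calK\mu$, and $1-\calK$ is bounded below on $L^2$ uniformly in $x$ and $t$. Up to a small error, $\mu'$ solves the same equation with source $\beta\,(0,e^{i\zeta^2/2})$, where the number $\beta$ is $\sqrt{2|t|}\,q(x,t)$ or its conjugate.

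\medskip
\textbf{Step 2}: The operator $\calK$ consists of two projections and two slowly varying multipliers. The Fresnel transform nearly commutes with the multipliers. It can be used to turn either projection into multiplication by $\chi$, while the other remains a Hardy projection.

\medskip
\textbf{Step 3}: Each choice leads to a scalar RHP solved by $\delta$. We obtain explicit vectors $\mu^{(1)}$ and $\mu^{(2)}$ with $\mu\approx\mu^{(1)}$ and $\mu'\approx\beta\mu^{(2)}$.

\medskip
\textbf{Step 4}: The compatibility of these two approximations determines $\beta$ up to $\calO(\eps)$. The Gamma function enters as the Fourier transform of a power.

\section{The Beals-Coifman Equation}\label{sec:BC}

In terms of $\nu=(\nu_1,\nu_2)=(N_{1,-},N_{2,+})$, the jump relation reads
\[
N_{1,-}-N_{1,+}=z\bar r\nu_2,\qquad N_{2,+}-N_{2,-}=r\nu_1 .
\]
Applying $P_-$ to the first equation and $P_+$ to the second, we find
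\begin{equation}\label{BC}
\nu=(1,0)+K\nu,\qquad K(h_1,h_2)=\big(P_-(z\bar rh_2),\,P_+(rh_1)\big).
\end{equation}
As $N_2$ is the Cauchy integral of $r\nu_1\in L^1\cap L^2$, formula \eqref{q.recon} becomes
\begin{equation}\label{q.int}
q(x,t)=-\frac1\pi\int r\nu_1\,dz .
\end{equation}

\subsection{A uniform resolvent bound}

\begin{proposition}\label{prop:stable}
For all $x,t\in\bbR$ and $h\in L^2\times L^2$, we have $\|h\|_2\lesssim\|h-Kh\|_2$.
\end{proposition}

\begin{proof}
We use an energy identity with bounded analytic weights that imitate $z^{\mp1/2}$. Put
\[
B=1+\sup_{z\in\bbR}(1+z^2)^{1/2}|\rho(z)|,\quad L=2B,\quad \eta=\Big(\frac{c}{4L^3}\Big)^2,\quad m(z)=\frac{z+i\eta}{1-i\eta z}.
\]
For real $z$ we have $|m|\le(1+z^2)^{1/2}$ and
\begin{equation}\label{m}
m=\frac{(1-\eta^2)z+i\eta(1+z^2)}{1+\eta^2z^2},\qquad |z-m|^2=\eta(1+z^2)\Imag m .
\end{equation}
Also $\Imag m\ge\eta$ and $|m|\le1/\eta$ on $\bbR$, hence on $\bbC^+$. Let $w=m^{1/2}=|w|e^{i\psi}$ with $0<\psi<\pi/2$. The weights
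\[
w_1=(1+iL)/w,\qquad w_2=(1-iL)w
\]
are bounded and analytic in $\bbC^+$. With $\gamma=\cos\psi+L\sin\psi\in(0,2L]$, they satisfy
\[
\Real w_1=\gamma/|w|,\qquad \Real w_2=\gamma|w|,\qquad zw_1+w_2=2w+(z-m)w_1 .
\]
On $\bbR$, the first formula in \eqref{m} gives $|\rho|^2\Real m\le1-c$, so that
\[
|w\rho|^2=|\rho|^2\big(\Real m+2|m|\sin^2\psi\big)\le1-c+2B^2\sin^2\psi\le\gamma^2-c .
\]
Thus $\gamma-|w\rho|\ge c/(4L)$. The second formula gives $|(z-m)w_1\rho|\le2LB\sqrt\eta=c/(4L)$. Therefore
\begin{equation}\label{gap}
\gamma-\tfrac12|zw_1+w_2|\,|\rho|\ge\frac{c}{8L}.
\end{equation}

Suppose first that $h\in\calH_-\times\calH_+$, and let $v=h-Kh$. Both $w_1\bar h_1$ and $w_2h_2$ lie in $\calH_+$, and a product of two elements of $\calH_+$ has integral zero. So the projections in $K$ may be dropped in the following pairing:
\[
\int\big(w_1\bar h_1v_1+w_2h_2\bar v_2\big)
=\int\big(w_1|h_1|^2+w_2|h_2|^2-(zw_1+w_2)\,\bar r\,\bar h_1h_2\big).
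\]
By \eqref{gap}, the real part of the right side is at least
\[
\frac c{8L}\int\big(|w|^{-1}|h_1|^2+|w||h_2|^2\big)\gtrsim\|h\|_2^2 .
\]
The left side is $\calO(\|h\|_2\|v\|_2)$, so $\|h\|_2\lesssim\|v\|_2$. For general $h$, apply this to $Kh\in\calH_-\times\calH_+$. We get $\|Kh\|_2\lesssim\|Kv\|_2\le B\|v\|_2$, and $h=v+Kh$.
\end{proof}

\begin{lemma}\label{lemma:reg}
For all $x$ and $t$, we have $|q(x,t)|\lesssim1$ and $\nu-(1,0)\in H^1\times H^1$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:stable} gives $\|\nu-(1,0)\|_2\lesssim\|P_+r\|_2\lesssim1$, and the bound on $q$ follows from \eqref{q.int}. Next, $r\in H^2$ and $zr\in H^1$. Since $\nu_1-1\in\calH_-$, the convolution formula shows that
\[
|\hat\nu_2(y)|\le|\hat r(y)|+\|\hat r\|_{L^2(y,\infty)}\|\nu_1-1\|_2,\qquad y>0 .
\]
The last term decays like $y^{-2}$. Hence $\nu_2\in H^1$, and then $\nu_1-1=P_-(z\bar r\nu_2)\in H^1$.
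\end{proof}

\subsection{Rescaling and differentiation}

For a function $h$ of $z\in\bbR$, define
\[
h^\sharp(\zeta)=h(\xi+\eps^2\zeta)\quad(t>0),\qquad
h^\sharp(\zeta)=\overline{h(\xi-\eps^2\zeta)}\quad(t<0).
\]
In both cases the map $h\mapsto h^\sharp$ respects sums and products, commutes with $P_\pm$, and multiplies $L^2$ norms by $1/\eps$. It sends $e^{-4it(z-\xi)^2}$ to
\[
E(\zeta)=e^{-i\zeta^2/2}.
\]
Set
\[
f=\big(e^{ix^2/(4t)}\rho\big)^\sharp,\qquad g=\big(e^{-ix^2/(4t)}z\bar\rho\big)^\sharp,\qquad
k=\kappa^\sharp,\qquad \mu=\big(\nu_1^\sharp,\ \Ebar\nu_2^\sharp\big).
\]
Then $r^\sharp=fE$, $(z\bar r)^\sharp=g\Ebar$ and $1-fg=e^{-2\pi k}$. By \eqref{rho.bds}, the functions $f,g,k$ lie in $H^1$, and
\begin{equation}\label{slow}
\|f\|_\infty+\|g\|_\infty+\|k\|_\infty\lesssim1,\qquad \|f'\|_2+\|g'\|_2+\|k'\|_2\lesssim\eps .
\end{equation}
With the orthogonal projection $Q=\Ebar P_+E$, equation \eqref{BC} takes the form
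\begin{equation}\label{BC.mu}
\mu=(1,0)+\calK\mu,\qquad \calK(h_1,h_2)=\big(P_-(gh_2),\,Q(fh_1)\big).
\end{equation}
Note that $\calK$ maps $L^2+L^\infty$ into $L^2$. Proposition \ref{prop:stable} and \eqref{q.int} become
\begin{equation}\label{stable}
\|h\|_2\lesssim\|h-\calK h\|_2,\qquad h\in L^2\times L^2,
\end{equation}
and
\begin{equation}\label{q.beta}
q(x,t)=\begin{cases}2\eps^2\beta,&t>0,\\ 2\eps^2\bar\beta,&t<0,\end{cases}
\qquad\text{where}\quad \beta=-\frac1{2\pi}\int Ef\mu_1\,d\zeta .
\end{equation}

\begin{lemma}\label{lemma:diff}
The vector $\mu$ is bounded, $\mu'-\beta(0,\Ebar)\in L^2\times L^2$, and
\begin{equation}\label{BC.diff}
\mu'=\beta\,(0,\Ebar)+\calK\mu'+\calO_2\big(\eps\|\mu\|_\infty\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:reg}, $\mu$ is bounded, and $h=f\mu_1$ satisfies $h\in H^1$ and $\zeta h\in L^2$. Writing $P_+$ as a Cauchy integral, we see that
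\[
\zeta P_+(Eh)-P_+(\zeta Eh)=-\frac1{2\pi i}\int Eh=-i\beta .
\]
Since $E'=-i\zeta E$, it follows that $\mu_2'=(Qh)'=\beta\Ebar+Qh'$. In particular $g\mu_2\in H^1$, and $\mu_1'=P_-\big((g\mu_2)'\big)$. The product rule now gives \eqref{BC.diff} with remainder $\big(P_-(g'\mu_2),Q(f'\mu_1)\big)$, which we bound by \eqref{slow}.
\end{proof}

\section{The Fresnel Transform}\label{sec:Fresnel}

The Fresnel transform $U$ is the free Schr\"odinger propagator at a fixed time. We use it together with a companion:
\[
U=\calF^{-1}E\calF,\qquad \tU=\Ebar\,U^{-1}.
\]
Both operators are unitary on $L^2$ and continuous on tempered distributions, and $U1=1$, $\tU1=\Ebar$.

\begin{lemma}\label{lemma:intertwine}
We have $\tU=e^{i\pi/4}U\calF^{-1}$. On $L^2$,
\[
P_-U=UP_-,\qquad QU=U\chi,\qquad P_-\tU=\tU\chi,\qquad Q\tU=\tU P_+ .
\]
\end{lemma}

\begin{proof}
The first and fourth relations hold because Fourier multipliers commute. The kernel of $U$ is $e^{-i\pi/4}(2\pi)^{-1/2}e^{i(\zeta-s)^2/2}$. Expanding the square gives
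\begin{equation}\label{U.factor}
U=e^{-i\pi/4}\,\Ebar\calF\Ebar,\qquad\text{so that}\qquad \tU=e^{i\pi/4}\calF^{-1}E=e^{i\pi/4}U\calF^{-1}.
\end{equation}
The other two relations now follow from $P_+\calF=\calF\chi$ and $P_-\calF^{-1}=\calF^{-1}\chi$.
\end{proof}

Call a function $\phi$ on $\bbR$ \emph{admissible} if $\phi=a\omega$, where $\omega(\zeta)=\omega_\pm|\zeta|^{i\lambda}$ for $\pm\zeta>0$, with constants $\omega_\pm\in\bbC$ and $\lambda\in\bbR$, and
\[
|\omega_\pm|+|\lambda|+\|a\|_\infty\lesssim1,\qquad\|a'\|_2\lesssim\eps .
\]
Admissibility survives complex conjugation and multiplication by $\chi$, $f$ or $g$. We record two facts about such functions.

First, $(a-a(0))\omega$ is continuous, with derivative $a'\omega+i\lambda\omega\,(a-a(0))/\zeta$. Hardy's inequality $\|(a-a(0))/\zeta\|_2\le2\|a'\|_2$ therefore gives
\begin{equation}\label{freeze}
(a\omega)'=a(0)\,\omega'+\calO_2(\eps)
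\end{equation}
in the sense of distributions.

Second, Euler's integral $\int_0^\infty s^{i\lambda}e^{-ps}\,ds=\Gamma(1+i\lambda)p^{-1-i\lambda}$ holds for $\Real p>0$. Take $p=\eta-iy$, multiply by $iy$, and let $\eta\downarrow0$. The right side converges boundedly, and we obtain
\begin{equation}\label{Euler}
\calF\big[(\chi|\zeta|^{i\lambda})'\big](y)=-\frac{\Gamma(1+i\lambda)}{\sqrt{2\pi}}\,e^{-(\pi\lambda/2)\sgn y}\,|y|^{-i\lambda}.
\end{equation}

\begin{lemma}\label{lemma:commute}
Let $\phi$ be admissible.
\begin{enumerate}
\item[(i)] For $W=U^{\pm1}$, we have $W\phi=\phi+R+\calO_2(\eps)$ with $\|R\|_2+\|\zeta R\|_\infty\lesssim1$.
\item[(ii)] For $W=U^{\pm1}$ or $W=\tU$, we have $fW\phi=W(f\phi)+\calO_2(\eps)$, and likewise with $g$ in place of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $U^{-1}\phi=\overline{U\bar\phi}$ and $\tU=\Ebar U^{-1}$, it is enough to treat $W=U$. Write $\phi=a\omega$ and $R_\omega=(U-1)\omega$. For any tempered distribution $h$,
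\[
\calF\big[(U-1)h\big]=\frac{E(y)-1}{iy}\,\calF[h'],
\]
and the multiplier is smooth and bounded. Taking $h=(a-a(0))\omega$ and using \eqref{freeze}, we find
\begin{equation}\label{U.phi}
U(a\omega)=a\omega+a(0)R_\omega+\calO_2(\eps).
\end{equation}

By \eqref{Euler} and its reflection, $\tau=\calF[\omega']$ equals $\tau_\pm|y|^{-i\lambda}$ for $\pm y>0$, with constants $|\tau_\pm|\lesssim1$. Hence $\hat R_\omega=(E-1)\tau/(iy)$ has $L^2$ norm $\lesssim1$. It is Lipschitz, and
\[
\calF[-i\zeta R_\omega]=\hat R_\omega'=-E\tau-(1+i\lambda)\frac{E-1}{iy^2}\,\tau .
\]
The last term has $L^1$ norm $\lesssim1$. To bound $\zeta R_\omega$, it remains to bound the integrals
\[
\int_{0<\pm y<Y}e^{i\Phi(y)}\,dy,\qquad \Phi(y)=\zeta y-\tfrac12y^2-\lambda\log|y|,
\]
uniformly in $Y$ and $\zeta$. The set $y^2\le2|\lambda|$ contributes $\calO(1)$. Elsewhere $|\Phi''|\ge1/2$. By van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein93}, the integral of $e^{i\Phi}$ over any interval on which $|\Phi''|\ge1/2$ is bounded by an absolute constant. This proves (i).

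For (ii), apply \eqref{U.phi} to both $a$ and $fa$:
\[
fU\phi-U(f\phi)=a(0)\,\frac{f-f(0)}{\zeta}\,\zeta R_\omega+\calO_2(\eps).
\]
This is $\calO_2(\eps)$ by Hardy's inequality and \eqref{slow}.
\end{proof}

\begin{remark}
The functions $U\omega$ can be written in terms of parabolic cylinder functions. We use nothing about them beyond the two bounds on $R_\omega$ just proved.
\end{remark}

\section{The Two Approximate Solutions}\label{sec:approx}

Let $\kappa_0=k(0)=\kappa(\xi)$, and define
\begin{equation}\label{delta}
\delta(\zeta)=\exp\Big(i\int_{-\infty}^0\frac{k(s)}{s-\zeta}\,ds\Big),\qquad\zeta\in\bbC\setminus(-\infty,0].
\end{equation}
The following standard facts are proved in Appendix \ref{app:delta}.

\begin{lemma}\label{lemma:delta}
\begin{enumerate}
\item[(i)] The functions $\delta_\pm-1$ and $1/\delta_\pm-1$ lie in $\calH_\pm$, and $\delta_+=(1-\chi fg)\delta_-$.
\item[(ii)] With the principal branch of the power, $\delta(\zeta)=\zeta^{i\kappa_0}D(\zeta)$. The boundary values of $D$ satisfy $\|D_\pm\|_\infty+\|1/D_\pm\|_\infty\lesssim1$, $\|D_\pm'\|_2\lesssim\eps$, and
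\[
D_\pm(0)=D_0:=\exp\Big(-i\int_{-\infty}^0\log|s|\,dk(s)\Big).
\]
\end{enumerate}
\end{lemma}

By (ii), $\delta_-$ and $1/\delta_+$ are admissible. By (i), $\chi fg\delta_-=\delta_--\delta_+$ and $\chi fg/\delta_+=1/\delta_+-1/\delta_-$, so that
\begin{equation}\label{delta.proj}
P_-(\chi fg\delta_-)=\delta_--1,\qquad P_+(\chi fg/\delta_+)=1/\delta_+-1 .
\end{equation}
Letting $U$ and $\tU$ act on each component, we set
\[
\mu^{(1)}=U\big(\delta_-,\ \chi f\delta_-\big),\qquad
\mu^{(2)}=\tU\big(\chi g/\delta_+,\ 1/\delta_+\big).
\]
Then $\mu^{(1)}-(1,0)$ and $\mu^{(2)}-(0,\Ebar)$ belong to $L^2\times L^2$.

\begin{proposition}\label{prop:approx}
There is $\eps_0\in(0,1/2]$, depending only on $\|\rho\|_{H^{2,2}}$ and $c$, such that for $\eps\le\eps_0$
\begin{align}
\mu&=\mu^{(1)}+\calO_2(\eps),\label{approx1}\\
\mu'&=\beta\mu^{(2)}+\calO_2\big(\eps(1+|\beta|)\big).\label{approx2}
\end{align}
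\end{proposition}

\begin{proof}
Move $f$ and $g$ through $U$ and $\tU$ by Lemma \ref{lemma:commute}(ii). Then move the projections through by Lemma \ref{lemma:intertwine}, and use \eqref{delta.proj}. This gives
\begin{align*}
\calK\mu^{(1)}&=U\big(P_-(\chi fg\delta_-),\ \chi f\delta_-\big)+\calO_2(\eps)=\mu^{(1)}-(1,0)+\calO_2(\eps),\\
\calK\mu^{(2)}&=\tU\big(\chi g/\delta_+,\ P_+(\chi fg/\delta_+)\big)+\calO_2(\eps)=\mu^{(2)}-(0,\Ebar)+\calO_2(\eps).
\end{align*}
Compare these equations with \eqref{BC.mu} and \eqref{BC.diff}, and apply \eqref{stable} to the square-integrable vectors $\mu-\mu^{(1)}$ and $\mu'-\beta\mu^{(2)}$. We obtain \eqref{approx1} and
\[
\|\mu'-\beta\mu^{(2)}\|_2\lesssim\eps\big(|\beta|+\|\mu\|_\infty\big).
\]
By Lemma \ref{lemma:commute}(i), $\mu^{(1)}$ and $\mu^{(2)}$ have $L^2$ norm $\lesssim1$ on every interval $I$ of length one. Hence
\[
\|\mu\|_\infty\le\sup_I\big(\|\mu\|_{L^2(I)}+\|\mu'\|_{L^2(I)}\big)\lesssim1+|\beta|+\eps\|\mu\|_\infty .
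\]
Since $\|\mu\|_\infty$ is finite, the last term can be absorbed when $\eps$ is small. This proves \eqref{approx2}.
\end{proof}

\section{Large-Time Asymptotics}\label{sec:large-time}

We now find $\beta$ by comparing the second components of \eqref{approx1} and \eqref{approx2}.

\begin{proposition}\label{prop:beta}
After decreasing $\eps_0$ if necessary, we have for $\eps\le\eps_0$
\[
\beta=\beta_0+\calO(\eps),\qquad
\beta_0=\frac{e^{3\pi i/4}}{\sqrt{2\pi}}\,e^{\pi\kappa_0/2}\,\Gamma(1+i\kappa_0)\,f(0)\,D_0^2 .
\]
In particular $|\beta|\lesssim1$.
\end{proposition}

\begin{proof}
We evaluate the function
\[
G(y)=iy\,\calF U^{-1}\mu_2=\calF U^{-1}\mu_2'
\]
on $0<y<1$ in two ways, measuring errors in $L^2(0,1)$.

By \eqref{approx1}, $G=\calF[(\chi f\delta_-)']+\calO(\eps)$. Here $\chi f\delta_-=a\omega$ with $a=e^{\pi\kappa_0}fD_-$ and $\omega=\chi|\zeta|^{i\kappa_0}$. So \eqref{freeze} and \eqref{Euler} give
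\[
G=-\frac{\Gamma(1+i\kappa_0)}{\sqrt{2\pi}}\,e^{\pi\kappa_0/2}f(0)D_0\,y^{-i\kappa_0}+\calO(\eps).
\]
On the other hand, $\calF U^{-1}\mu_2^{(2)}=e^{i\pi/4}/\delta_+$ by Lemma \ref{lemma:intertwine}, and $D_+(y)=D_0+\calO(\eps)$ on $(0,1)$ by Lemma \ref{lemma:delta}(ii). So \eqref{approx2} gives
\[
G=e^{i\pi/4}\beta D_0^{-1}\,y^{-i\kappa_0}+\calO\big(\eps(1+|\beta|)\big).
\]
As $|D_0|=|y^{-i\kappa_0}|=1$, we conclude that $|\beta-\beta_0|\lesssim\eps(1+|\beta|)$. Since $|\beta_0|\lesssim1$, the claim follows for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
If $\eps>\eps_0$, then $1\le|t|\lesssim1$, and \eqref{q.asy} holds because $q$ and $\alpha_\pm$ are $\calO(1)$. Let $\eps\le\eps_0$. Returning to the variable $z$, we have for $\pm t>0$
\[
\int_{-\infty}^0\log|s|\,dk(s)=\tfrac12\kappa(\xi)\log(8|t|)\pm\int_{J_\pm}\log|z-\xi|\,d\kappa(z).
\]
Moreover $f(0)$ is $e^{ix^2/(4t)}\rho(\xi)$ if $t>0$, and the conjugate of this number if $t<0$. Since $2\eps^2=(2|t|)^{-1/2}$, the leading term of \eqref{q.asy} is therefore $2\eps^2\beta_0$ for $t>0$ and $2\eps^2\bar\beta_0$ for $t<0$. By \eqref{q.beta} and Proposition \ref{prop:beta}, it differs from $q(x,t)$ by $\calO(\eps^3)=\calO(|t|^{-3/4})$.
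\end{proof}

\section{Gauge Transformation}\label{sec:gauge}

By \eqref{gauge}, $u=q\exp\big(i\int_{-\infty}^x|q|^2\big)$, and by Theorem \ref{thm:main1}, $|q|\lesssim|t|^{-1/2}$. Theorem \ref{thm:main2} thus follows from the next statement.

\begin{proposition}\label{prop:gauge}
For all $x\in\bbR$ and $\pm t\ge1$,
\[
\exp\Big(i\int_{-\infty}^x|q(y,t)|^2\,dy\Big)=\exp\Big(2i\int_{J_\mp}\frac{\kappa(s)}s\,ds\Big)+\calO\big(|t|^{-1/4}\big).
\]
\end{proposition}

\begin{proof}
We may assume that $\eps\le\eps_0$. By \eqref{rho.bds}, $\kappa(s)/s$ is bounded and integrable. We claim that
\begin{equation}\label{half.mass}
\exp\Big(\frac i2\int_x^\infty|q(y,t)|^2\,dy\Big)=\exp\Big(i\int_{J_\pm}\frac{\kappa(s)}s\,ds\Big)+\calO(\eps).
\end{equation}
At $z=0$ the system \eqref{L} is triangular. Solving it shows that the left side of \eqref{half.mass} is $\Psi^+_{11}(x,0)=\nu_1(0)$.

Suppose first that $|\xi|\ge\eps$. The point $z=0$ corresponds to $\zeta_0=\mp\xi/\eps^2$, and $|\zeta|\ge1/(2\eps)$ on $I=[\zeta_0,\zeta_0+1]$. An admissible function $\phi$ varies by $\calO(\eps)$ on $I$. By Lemma \ref{lemma:commute}(i), $U\phi$ and $U^{-1}\phi$ then equal $\phi(\zeta_0)+\calO(\eps)$ in $L^2(I)$. The first components of \eqref{approx1} and \eqref{approx2} thus read
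\[
\mu_1=\delta_-(\zeta_0)+\calO(\eps),\qquad \mu_1'=A\Ebar+\calO(\eps)\qquad\text{in }L^2(I),
\]
with a constant $|A|\lesssim1$. An integration by parts shows that $\Ebar$ has integral $\calO(\eps)$ over every subinterval of $I$. So $\mu_1$ varies by $\calO(\eps)$ on $I$, and
\[
\mu_1(\zeta_0)=\delta_-(\zeta_0)+\calO(\eps)=\exp\Big(\pm i\int_{J_\pm}\frac{\kappa(s)}s\,ds\Big)+\calO(\eps),
\]
the last step by dominated convergence in \eqref{delta}. Since $\mu_1(\zeta_0)$ is $\nu_1(0)$ for $t>0$ and $\overline{\nu_1(0)}$ for $t<0$, this is \eqref{half.mass}.

For fixed $t$, both exponentials in \eqref{half.mass} are Lipschitz in $\xi$ with constant $\lesssim1$, because $x=-4t\xi$ and $|q|^2\lesssim1/|t|$. Hence \eqref{half.mass} holds for $|\xi|<\eps$ as well.

Finally, let $x\to-\infty$ with $t$ fixed. This yields \eqref{half.mass} with both integrals taken over $\bbR$. Dividing that relation by \eqref{half.mass} and squaring completes the proof.
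\end{proof}

\appendix

\section{Solution of the scalar RHP}\label{app:delta}

\begin{proof}[Proof of Lemma \ref{lemma:delta}]
(i) The exponent in \eqref{delta} is $-2\pi$ times the Cauchy integral of $\chi k\in L^2$, so it lies in the Hardy space of each half-plane. Since $k$ is real, its real part is a Poisson integral, bounded in modulus by $\pi\|k\|_\infty$. Thus $|\delta|+|1/\delta|\lesssim1$, and the inequality $|e^p-1|\le|p|e^{|\Real p|}$ puts $\delta-1$ and $1/\delta-1$ in the same Hardy spaces. Plemelj's formula gives $\delta_+/\delta_-=e^{-2\pi\chi k}=1-\chi fg$.

(ii) An integration by parts, justified by \eqref{rho.bds}, gives $\delta=\zeta^{i\kappa_0}D$ with
\[
D(\zeta)=\exp\Big(-i\int_{-\infty}^0\log(\zeta-s)\,k'(s)\,ds\Big),\qquad
\frac{D'(\zeta)}{D(\zeta)}=i\int_{-\infty}^0\frac{k'(s)}{s-\zeta}\,ds .
\]
We have $|D|+|1/D|\lesssim1$, since the same bound holds for $\delta$ and for $\zeta^{i\kappa_0}$. The Cauchy integral on the right has $L^2$ norm $\lesssim\|k'\|_2\lesssim\eps$ on every horizontal line off the real axis. The functions $D(\cdot\pm i\eta)$ are therefore equicontinuous. As $\eta\downarrow0$ they converge almost everywhere, hence everywhere, to limits $D_\pm$ with $\|D_\pm'\|_2\lesssim\eps$. Both limits equal $D$ on $(0,\infty)$, and $D(\zeta)\to D_0$ as $\zeta\downarrow0$ by dominated convergence.
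\end{proof}

\end{document}
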